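\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{cex}[theorem]{Counterexample}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\varkappa}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Frogs in divergence-free environments]{Recurrence and asymptotic shape of frog processes in divergence-free random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study frog models on $\Z^d$, $d\ge2$, and on supercritical percolation clusters, in which all frogs move in a common bounded, elliptic, divergence-free random environment. If the environment is stationary and ergodic and the velocity of a single frog is zero or small, then the process is recurrent and has a deterministic convex limit shape. Neither reversibility nor mixing is assumed, and the frogs may be superdiffusive. For environments with a finite range of dependence, the process is recurrent at every positive density if and only if the velocity vanishes. The main tool is an exact representation of passage times by an ignition equation with independent thresholds.
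\end{abstract}
\maketitle

\section{Introduction}

In a frog model, particles sleep on the sites of a graph until an active particle steps on them. From then on they perform random walks and wake up others. Two basic theorems describe this process on $\Z^d$ when the walks are simple. It is recurrent in every dimension \cite{TW99,Pop01}, and the visited region grows linearly and has a limit shape \cite{AMP02,AMPR01,RS04}. For homogeneous walks with a drift, both recurrence and transience occur \cite{GS09,DGHPW18}.

Kosygina and Zerner \cite{KZ17} let the frogs move in a common random environment. They proved a zero-one law for recurrence, assuming an equivalent invariant measure for the environment viewed from a frog. Which of the two alternatives holds was left open, see \cite[Problem 4]{KZ17}. The proofs for homogeneous walks start from estimates on the range and the hitting probabilities of one frog. In non-reversible environments such estimates are rarely available. Even for divergence-free environments the central limit theorem needs an additional hypothesis \cite{KT17}, without which the walk can be superdiffusive \cite{LTV18}.

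In this paper we prove both basic theorems for divergence-free environments, using no information about the long-time behavior of a single frog except its velocity.

Let $d\ge2$ and $\eps>0$. An \emph{environment} is a random function $f:\Z^d\times\Z^d\to[0,1]$ which vanishes for $\|x-y\|_1>1$ and has the following three properties.
\begin{itemize}
\item[(DF)] For all $x$, $\ \sum_y f(x,y)=\sum_y f(y,x)=:\pi(x)$.
\item[(EL)] For each edge $\{x,y\}$ of $\Z^d$, the sum $f(x,y)+f(y,x)$ is either $0$ or at least $\eps$. In the second case the edge is called \emph{open}.
\item[(BP)] The open edges form a Bernoulli bond percolation with parameter $q\in(p_c(\Z^d),1]$.
\end{itemize}
We write $V$ for the infinite open cluster. The case $q=1$, $V=\Z^d$ is already of interest. An open edge may be passable in one direction only.

There are $\eta(x)$ frogs at $x$. These numbers are i.i.d.\ and independent of $f$, and $p:=P[\eta(0)\ge1]>0$. Given $f$ and $\eta$, the trajectories of the frogs are independent Markov chains with transition matrix $\ka(x,y):=f(x,y)/\pi(x)$. (If $\pi(x)=0$, the frogs at $x$ do not move.) Let $T(x,y)$ be the time of the first visit to $y$ if the frogs at $x$ are woken at time $0$. As in \cite{KZ17}, $x$ is \emph{recurrent} if waking its frogs causes frogs from infinitely many different sites to visit $x$, and \emph{transient} otherwise. If $f$ is stationary under the shifts of $\Z^d$, its \emph{velocity} is
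\[
v:=\frac{E\big[\sum_y f(0,y)\,y;\ 0\in V\big]}{E[\pi(0);\ 0\in V]}.
\]
This is the mean step of a frog when the environment viewed from it is in equilibrium.

\begin{theorem}[\bf Recurrence and shape]\label{main}
There is $\delta_0=\delta_0(d,\eps,q,p)>0$ with the following property. Let $f$ be stationary and ergodic with $\|v\|_\infty\le\delta_0$. Then there is a deterministic compact convex set $\mathcal B\subset\R^d$ such that a.s., for every $x\in V$ with $\eta(x)\ge1$,
\begin{itemize}
\item[(a)] $x$ is recurrent, and
\item[(b)] for every $\alpha\in(0,1)$ and all sufficiently large $t$,
\[
(1-\alpha)t\mathcal B\cap V\ \subseteq\ \{y:T(x,y)\le t\}\ \subseteq\ (1+\alpha)t\mathcal B .
\]
\end{itemize}
The set $\mathcal B$ contains a ball around $0$ whose radius is positive and depends only on $d,\eps,q,p$.
\end{theorem}

For $v=0$ the theorem applies at every density of frogs. Our second result gives the converse. We say that $f$ has a \emph{finite range of dependence} if its restrictions $(f(x,\cdot))_{x\in A}$ and $(f(x,\cdot))_{x\in A'}$ are independent whenever the distance between $A$ and $A'$ exceeds a fixed constant.

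\begin{theorem}[\bf Velocity criterion]\label{iff}
Let $f$ be stationary with a finite range of dependence. If $v=0$, then for every law of $\eta(0)$, a.s.\ every $x\in V$ with $\eta(x)\ge1$ is recurrent. If $v\ne0$, there is $\lambda_0>0$ such that for $E[\eta(0)]\le\lambda_0$ a.s.\ every site is transient. In the latter case the frogs stay in a cone: a.s.\ for every $x$ there is $K<\infty$ such that
\[
\frac{v\cdot(y-x)}{\|v\|_2}\ \ge\ \frac{\|y-x\|_2}{4}-K\qquad\text{whenever } T(x,y)<\infty .
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} covers bounded elliptic doubly stochastic environments with mean drift zero, without the $H_{-1}$ condition of \cite{KT17}. One example is the randomly oriented Manhattan lattice. It also covers bounded elliptic conductances and simple random walk on supercritical clusters. To our knowledge, (b) is new even in these reversible cases. The closest results we know are the shape theorems quoted above, recurrence for homogeneous walks with small drift \cite{DGHPW18}, and the positive speed of an infection among moving particles in uniformly elliptic conductances \cite{GrS19}.
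\end{remark}

Our proofs need an invariant measure which is bounded above and below. They therefore leave the following question open.

\begin{problem}
Let the frogs move in a uniformly elliptic i.i.d.\ environment on $\Z^d$, $d\ge2$, in which the walk has velocity zero. Is the frog process recurrent at every density?
\end{problem}

Here is the idea of the proof of Theorem \ref{main}. We fix a target $y$ and follow the set $A_t$ of sites from which $y$ is reached within time $t$. Let $u_t(z)$ be the probability that an extra frog at $z$ fails to set off a visit to $y$ in that time. In law, $1-u_t$ solves a discrete heat equation in which each site ignites once its temperature exceeds an independent uniform threshold. This is a version of Sellke's construction for epidemics \cite{Sel83}. Sites with low thresholds keep the front between the hot and the cold region steep. Hence the front dissipates energy at a rate proportional to its area, and a flow with small mean cannot make up for this loss.

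The plan of first gaining volume and then controlling the flux comes from the theory of the G-equation \cite{CS13,BIN17}. There the front has unit normal speed by definition. Here a substitute for this property has to be extracted from the frogs.

\textbf{Organization of the paper.} Section \ref{s2} states the main estimate, Theorem \ref{lin}, which does not require stationarity. It is proved in Section \ref{s3}. In Section \ref{s4} we deduce Theorem \ref{main} and give examples and a counterexample. Section \ref{s5} contains the proof of Theorem \ref{iff}. An isoperimetric lemma is proved in Appendix \ref{app}.

\section{The frog model and the main estimate}\label{s2}

We write $|\cdot|$ for the maximum norm, $Q(z,n):=\{w\in\Z^d:|w-z|\le n\}$ and $Q(n):=Q(0,n)$. Except in Section \ref{s5}, constants $c,C,c_i,C_i\in(0,\infty)$ depend only on $d,\eps,q,p$. Those without an index may change from line to line. By (DF) and (EL),
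\[
\eps/2\le\pi\le 2d+1\quad\text{on }V .
\]
Frogs starting in $V$ stay in $V$. Let $O:=\{x\in V:\eta(x)\ge1\}$. We denote by $P_z$ the law, given $f$, of a $\ka$-chain $(X_j)_{j\ge0}$ starting at $z$.

Let $\tau(x,y)$ be the least number of steps after which one of the frogs from $x$ is at $y$. Then $T(x,y)$ is the infimum of $\sum_i\tau(x_{i-1},x_i)$ over all finite sequences from $x$ to $y$, with $T(x,x)=0$. Thus $T$ satisfies the triangle inequality, and $T(x,y)\ge\|x-y\|_1$.

Call $z$ \emph{$n$-regular} if the open subgraph of $Q(z,4n)$ has at most one component of $|\cdot|$-diameter at least $n$. We use two standard facts about supercritical percolation:
\begin{align}
P[z\text{ is not $n$-regular}]&\le Ce^{-cn},\label{P1}\\
P[z\notin V,\ z\text{ is joined to a site at distance }n]&\le Ce^{-cn}.\label{P2}
\end{align}
See \cite{Pis96,PP96} for \eqref{P1} and \cite[Theorems 8.18 and 8.21]{Gri99} for \eqref{P2}. For a function $u$ on $V$ let
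\[
D(u;\Lambda):=\sum_{\text{open edges }\{z,w\}\subseteq V\cap\Lambda}(u(z)-u(w))^2 .
\]
If $z$ is $n$-regular, then all sites of $V\cap Q(z,n)$ are joined within $Q(z,4n)$. By the Cauchy--Schwarz inequality, in this case
\begin{equation}\label{poin}
(u(w)-u(w'))^2\le Cn^dD(u;Q(z,4n))\qquad\text{for } w,w'\in V\cap Q(z,n).
\end{equation}

We also need a concentration bound. Let $Y_z$, $z\in Q(n)$, be centered variables bounded by a constant. Suppose that variables at mutual distances at least $m$ are independent, where $m\le n$. Applying Hoeffding's inequality to each residue class modulo $m$ gives
\begin{equation}\label{hoef}
P\Big[\Big|\sum_zY_z\Big|>an^d\Big]\le 2m^d\exp\big(-ca^2(n/m)^d\big).
\end{equation}

To measure the drift locally, set
\begin{align*}
b(w)&:=\1_V(w)\sum_zf(z,w)(w-z),\\
\beta_r(z)&:=\Big|\frac1{\#Q(r)}\sum_{w\in Q(z,r)}b(w)\Big|+\1_{\{z\text{ is not $r$-regular}\}} .
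\end{align*}
For $\delta\in(0,1]$ let $\mathcal K_\delta(x,R)$ be the event that for some integer $r\ge1$,
\begin{equation}\tag{SD}
R^{-d}\sum_{z\in Q(x,5R)}\beta_r(z)+\frac{r^{2d}}R\le\delta .
\end{equation}

\begin{theorem}[\bf Linear passage times]\label{lin}
Assume {\rm(DF)}, {\rm(EL)} and {\rm(BP)}. There are constants $\delta\in(0,1]$ and $C_1$ such that for all integers $R\ge1$ and all $x,y$ with $|x-y|\le R$,
\[
P\big[x\in O,\ y\in V,\ \mathcal K_\delta(x,R),\ T(x,y)>C_1R\big]\le C\exp\big(-cR^{1/(2d+2)}\big).
\]
\end{theorem}

\section{Proof of Theorem \ref{lin}}\label{s3}

We may assume that $x=0\ne y$ and that $R$ is large. Put $L:=\lfloor R^{1/(2d+2)}\rfloor$. For the moment fix $f$ with $0,y\in V$.

Remove all frogs at $0$, and keep only the first frog at every other occupied site. A site $z$ then carries a frog with probability $p_z$, where $p_0=0$ and $p_z=p$ otherwise. Let $T'$ be the passage times of this reduced system, and define
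\begin{align*}
A_t&:=\{z\in V:T'(z,y)\le t\},\\
u_t(z)&:=P_z[X_j\notin A_{t-j}\text{ for all }0\le j\le t],\\
h_t(z)&:=P_z[X_j\in A_{t-j}\text{ for some }1\le j\le t].
\end{align*}
In the last two lines the sets $A_s$ are held fixed. Note that $h_t$ depends only on $A_0,\dots,A_{t-1}$, that $u_t=(1-h_t)\1_{V\setminus A_t}$, and that $h_{t+1}=1-\ka u_t$. Since the sets $A_t$ increase,
\begin{equation}\label{mono}
u_{t+1}\le\min(u_t,\ka u_t),\qquad u_t=0\text{ on }A_t,\qquad u_t=1\text{ off }Q(y,t).
\end{equation}
The first frog at $0$ is independent of the reduced system. If it is in $A_{t-j}$ after $j$ steps, then $T(0,y)\le t$. Therefore
\begin{equation}\label{extra}
P[\eta(0)\ge1,\ T(0,y)>t\mid f]\le E[u_t(0)\mid f].
\end{equation}

\begin{lemma}[\bf Ignition thresholds]\label{thr}
Let $U_z$, $z\in\Z^d$, be i.i.d.\ uniform on $[0,1]$ and independent of $f$. Given $f$, the sequence $(A_t)_{t\ge0}$ has the same law as the sequence defined recursively by
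\begin{equation}\label{ign}
A_t=\{y\}\cup\{z\in V:U_z<p_zh_t(z)\}.
\end{equation}
Moreover, for each $t$, with probability at least $1-e^{-L}$,
\begin{equation}\label{mass}
\sum_{z\in V}(1-u_t(z))\le\frac4p\,(\#A_t+L).
\end{equation}
\end{lemma}

\begin{proof}
A site $z\neq y$ belongs to $A_s$ iff it has a frog which is in $A_{s-j}$ after $j$ steps, for some $1\le j\le s$. Fix finite sets $\{y\}=a_0\subseteq\dots\subseteq a_t$ and compute $h_0,\dots,h_t$ from them. Let $E_s(z)$ be the event just described, with these sets in place of the random ones. By induction on $s$, we have $A_s=a_s$ for all $s\le t$ iff for all $z\ne y$ and $s\le t$ the event $E_s(z)$ occurs exactly when $z\in a_s$.

The events $E_s(z)$ increase in $s$, have probability $p_zh_s(z)$, and are independent for different $z$. With $s(z):=\min\{s:z\in a_s\}$, the sequence $(a_s)_{s\le t}$ thus has probability
\begin{equation}\label{law}
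\prod_{z\in a_t\setminus\{y\}}p_z\big(h_{s(z)}(z)-h_{s(z)-1}(z)\big)\prod_{z\notin a_t}\big(1-p_zh_t(z)\big).
\end{equation}
The recursion \eqref{ign} also produces increasing sets, by induction. The same computation applies to it, with $\{U_z<p_zh_s(z)\}$ in place of $E_s(z)$. This proves the first claim.

Replacing each $p_z$ by $p_z/2$ in \eqref{law} gives another probability distribution. The likelihood ratio has expectation at most $1$. Since $(1-a/2)/(1-a)\ge e^{a/2}$ for $0\le a<1$, this yields
\[
E\Big[2^{1-\#A_t}\exp\Big(\frac12\sum_{z\notin A_t}p_z(1-u_t(z))\Big)\ \Big|\ f\Big]\le1 .
\]
Now \eqref{mass} follows from Markov's inequality, after adding the contribution of $A_t\cup\{0\}$.
\end{proof}

From now on $A_t$ and $u_t$ are constructed by \eqref{ign}. Call $z\ne0$ a \emph{seed} if $U_z<p/4$. Call $u:V\to[0,1]$ \emph{admissible} if at every seed $z\in V$ either $u(z)=0$ or $u(z)>3/4$. By \eqref{ign}, every $u_t$ is admissible. The next lemma says that admissible functions pay surface-order energy for a front. It is proved in Appendix \ref{app}.

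\begin{lemma}[\bf Isoperimetry]\label{iso}
There is an event $\mathcal G$, determined by the open edges and the seeds, with $P[\mathcal G^c]\le Ce^{-cL}$, on which the following holds.
\begin{itemize}
\item[(i)] At least $c_0R^d$ sites of $Q(3R)\setminus Q(2R)$ belong to $V$.
\item[(ii)] Let $\rho\in[2R,3R]$ be an integer, $M>0$, and $u$ admissible. If
\[
\sum_{z\in V\cap Q(\rho)}u(z)^2\ge M\quad\text{and}\quad\#\{z\in V\cap Q(\rho):u(z)=0\}\ge M,
\]
then $D(u;Q(\rho+L^2))\ge cM/(M^{1/d}+L^{2d})$.
\end{itemize}
\end{lemma}

For functions $\vp\ge0$ and $u$ on $V$, one of which has finite support, define the \emph{dissipation} and the \emph{flux} by
\begin{align*}
\cD_\vp(u)&:=\sum_{z,w\in V}f(z,w)\vp(z)(u(z)-u(w))^2,\\
\cF_\vp(u)&:=\sum_{z,w\in V}f(z,w)(\vp(z)-\vp(w))u(w)^2 .
\end{align*}
By (EL), $\cD_\vp(u)\ge\eps D(u;\Lambda)$ if $\vp\ge1$ on $\Lambda$. From (DF) and $2a(a-a')=(a-a')^2+a^2-a'^2$ we get
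\begin{equation}\label{id}
2\sum_V\pi\vp\,u\,(u-\ka u)=\cD_\vp(u)-\cF_\vp(u).
\end{equation}
By \eqref{mono}, $u_{t+1}^2\le u_t\cdot\ka u_t$. Hence, for finitely supported $\vp$,
\begin{equation}\label{en}
2\sum_V\pi\vp\,(u_t^2-u_{t+1}^2)\ge\cD_\vp(u_t)-\cF_\vp(u_t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{lin}]
Suppose that $0,y\in V$, that $\mathcal G$ and $\mathcal K_\delta(0,R)$ occur, and that \eqref{mass} holds for all $t\le R$. We show in three deterministic steps that
\begin{equation}\label{goal}
u_t(0)\le C2^{-L/2}\qquad\text{for }t=\lfloor C_1R\rfloor .
\end{equation}
By \eqref{extra}, the probability in the theorem is then at most $P[\mathcal G^c]+(R+1)e^{-L}+C2^{-L/2}$, as required.

\emph{Step 1: The ignited set acquires macroscopic volume.} We claim that
\begin{equation}\label{vol}
\#A_R\ge c_1R^d .
\end{equation}
Take $\vp=\1_{Q(4R)}$. For $t\le R$ we have $u_t=1$ off $Q(2R)$, so $\cF_\vp(u_t)=\cF_\vp(1)=0$ by (DF). Suppose that $\#A_t\ge M$, where $1\le M\le c_0R^d$, and let $t+s\le R$. By Lemma \ref{iso}(i), part (ii) of that lemma applies with $\rho=3R$ to $u_t,\dots,u_{t+s-1}$. Summing \eqref{en} and using \eqref{mass}, we obtain
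\[
\frac{c\,sM}{M^{1/d}+L^{2d}}\le\sum_V\pi\,(1-u_{t+s}^2)\le C(\#A_{t+s}+L).
\]
Thus $\#A_{t+s}\ge2M$ as soon as $s\ge C(M^{1/d}+L^{2d+1})$. Starting from $\#A_0=1$, repeated doubling reaches $c_1R^d$ within time $C(c_1^{1/d}R+L^{2d+1}\log R)$. This is less than $R$ if $c_1\le\min(c_0,1)$ is small and $R$ is large, which proves \eqref{vol}.

In particular, for all $t\ge R$ the function $u_t$ has at least $c_1R^d$ zeros in $Q(2R)$.

\emph{Step 2: Most of $Q(3R)$ becomes hot.} Let $\gamma\in(0,c_1]$ be a constant, to be chosen in Step 3. We claim that if $\delta$ is small enough in terms of $\gamma$, then there is $t_1\in[R,CR/\gamma]$ with
\begin{equation}\label{most}
\sum_{V\cap Q(3R)}u_{t_1}^2\le\gamma R^d .
\end{equation}
Fix a smooth $\psi:\R^d\to[0,1]$ which equals $1$ on $[-4,4]^d$ and vanishes off $(-5,5)^d$. Set $\vp(z):=\psi(z/R)^2$, and take $r$ from (SD). Then $r\le R$, $|\nabla\vp|\le C\sqrt\vp/R$, and the second derivatives of $\vp$ are $O(R^{-2})$. For $0\le u\le1$, Taylor's formula gives
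\begin{align*}
\cF_\vp(u)&=-\sum_wu(w)^2\,b(w)\cdot\nabla\vp(w)+O(R^{d-2})\\
&=-\sum_{z\in Q(5R)}\nabla\vp(z)\cdot\frac1{\#Q(r)}\sum_{w\in Q(z,r)}u(w)^2b(w)+O(rR^{d-2}).
\end{align*}
Write $D_z:=D(u;Q(z,4r))$. If $z$ is $r$-regular, then by \eqref{poin} the function $u^2$ differs from a constant in $[0,1]$ by at most $C(r^dD_z)^{1/2}$ on $V\cap Q(z,r)$. So for every $z$ the average over $w$ has norm at most $C\beta_r(z)+C(r^dD_z)^{1/2}$. By the inequality of arithmetic and geometric means, for every $a>0$,
\[
\cF_\vp(u)\le\frac CR\sum_{z\in Q(5R)}\beta_r(z)+a\sum_z\vp(z)D_z+C\Big(\frac{r^d}a+r\Big)R^{d-2}.
\]
For $w\in Q(z,4r)$ we have $\vp(z)\le2\vp(w)+Cr^2/R^2$. Also, each edge lies in at most $Cr^d$ of these cubes. Hence
\[
\sum_z\vp(z)D_z\le Cr^d\big(\cD_\vp(u)+r^2R^{d-2}\big).
\]
Choosing $a=cr^{-d}$ and using (SD), we arrive at
\begin{equation}\label{flux}
\cF_\vp(u)\le\tfrac12\cD_\vp(u)+C\delta R^{d-1}.
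\end{equation}

As long as $t\ge R$ and \eqref{most} fails at time $t$, Lemma \ref{iso} with $M=\gamma R^d$ gives $\cD_\vp(u_t)\ge c\gamma R^{d-1}$. Let $\delta$ be a sufficiently small multiple of $\gamma$. By \eqref{en} and \eqref{flux}, the sum $\sum\pi\vp u_t^2$ then drops by at least $c\gamma R^{d-1}$ in each such time step. It is nonnegative and at most $CR^d$, so the claim follows.

\emph{Step 3: The remaining holes close.} We use an iteration of De Giorgi type on shrinking cubes. Put $m(t,\rho):=\sum_{V\cap Q(\rho)}\pi u_t^2$. For $\vp=\1_{Q(\rho-1)}$ we have $\cF_\vp(u_t)\le m(t,\rho)-m(t,\rho-1)$. So \eqref{en} implies
\begin{equation}\label{cone}
m(t+1,\rho-1)\le m(t,\rho)-\tfrac\eps2D(u_t;Q(\rho-1)).
\end{equation}
Set
\[
M_j:=(2d+1)\gamma R^d2^{-j},\qquad s_j:=\big\lceil C_2(M_j^{1/d}+L^{2d})\big\rceil .
\]
Suppose that $t\ge R$, $\rho\le3R$ and $\rho':=\rho-s_j-L^2\ge2R$. We claim that for a large constant $C_2$, not depending on $\gamma$,
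\begin{equation}\label{half}
m(t,\rho)\le M_j\quad\Longrightarrow\quad m(t+s_j,\rho')\le M_{j+1}.
\end{equation}
Indeed, suppose that the left side holds and the right side fails. Since $u_t$ decreases in $t$, Lemma \ref{iso} applies in $Q(\rho')$ with $M=M_{j+1}/(2d+1)\le c_1R^d$ to each $u_{t'}$, $t\le t'<t+s_j$. Thus
\[
D(u_{t'};Q(\rho-s_j))\ge cM_j/(M_j^{1/d}+L^{2d}).
\]
Applying \eqref{cone} $s_j$ times gives $0\le m(t+s_j,\rho-s_j)\le(1-cC_2)M_j$. This is impossible for large $C_2$.

Now choose $\gamma$ so small that for large $R$,
\[
\sum_{0\le j<2L}(s_j+L^2)\le C\big(\gamma^{1/d}R+L^{2d+1}\big)\le R .
\]
By \eqref{most}, $m(t_1,3R)\le M_0$. We can therefore apply \eqref{half} $2L$ times, and find
\[
m(t_1+R,2R)\le M_{2L}\le C2^{-L}.
\]
Since $\pi(0)\ge\eps/2$, this proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main} and examples}\label{s4}

\subsection{Recurrence and the limit shape}
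The following crude bound will take care of sites without frogs.

\begin{lemma}\label{range}
For all $y$ and $N\ge1$,
\[
E\big[P_y[X_j\notin O\text{ for all }j\le N];\ y\in V\big]\le C\exp(-cN^{1/4}).
\]
\end{lemma}

\begin{proof}
Let $\Lambda\subset V$ have at most $m$ elements, and let $g(z)$ be the mean exit time from $\Lambda$ under $P_z$. It is finite because, by (DF), every nonempty finite subset of $V$ has positive outflow. Some open path with at most $m$ edges leads from a maximizer of $g$ out of $\Lambda$. So \eqref{id} with $\vp=1$ gives
\[
\eps(\max g)^2/m\le\cD_1(g)=2\sum\pi g\le Cm\max g,
\]
that is, $\max g\le Cm^2$. Hence from every starting point the chain visits $m$ different sites in mean time at most $Cm^3$. Take $m=\lfloor N^{1/4}\rfloor$. By Markov's inequality and the Markov property, the chain fails to do so within $N$ steps with probability at most $Ce^{-cN^{1/4}}$. Finally, $m$ given sites are all unoccupied with probability $(1-p)^m$.
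\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As in \cite[Section 4.2]{KZ17}, we generate the trajectories from $f$ and an independent i.i.d.\ field. The whole system is then stationary and ergodic. We use a standard form of the ergodic theorem: for a bounded stationary field and fixed $\alpha>0$, a.s.\ the averages over $Q(x,R)$ converge to the mean as $R\to\infty$, uniformly in $|x|\le R/\alpha$.

\emph{Step 1: A Lipschitz bound.} Let $\delta_0:=\delta/(2(2d+1)11^d)$, with $\delta$ from Theorem \ref{lin}. By stationarity,
\begin{equation}\label{meanb}
E[b(0)]=v\,E[\pi(0);0\in V].
\end{equation}
By the ergodic theorem and \eqref{P1}, $E[\beta_r(0)]\to|E[b(0)]|$ as $r\to\infty$. Fix $r$ with $11^dE[\beta_r(0)]<\delta$. Then, for each $\alpha>0$, a.s.\ $\mathcal K_\delta(x,R)$ occurs for all large $R$ and all $|x|\le R/\alpha$.

By Theorem \ref{lin} and the Borel--Cantelli lemma, there is an a.s.\ finite $R_0(\alpha)$ such that $T(x,y)\le C_1R$ whenever $x\in O$, $y\in V$, and the integer $R$ is at least $\max(|x-y|,\alpha|x|,R_0(\alpha))$. Consequently,
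\[
W(x):=\sup_{y\in V}\big(T(x,y)-C_1|x-y|\big),\qquad x\in O,
\]
is a.s.\ finite, and $W(x)=o(|x|)$.

For $x\in\Z^d$ let $x^*$ be a nearest site of $O$, with ties broken by a translation invariant rule. The ergodic theorem gives $|x^*-x|=o(|x|)$. Put $T^*(x,y):=T(x^*,y^*)$ and $W^*(x):=W(x^*)+C_1|x^*-x|$. These families are stationary, $T^*$ satisfies the triangle inequality, and a.s.
\begin{equation}\label{lip}
T^*(x,y)\le C_1|x-y|+W^*(x)+W^*(y),\qquad W^*(x)=o(|x|).
\end{equation}

\emph{Step 2: The time constant.} We have no moment bound on $W^*$, so we pass to an induced system, as in \cite{GM04,CS13}. Fix $z\in\Z^d\setminus\{0\}$ and $M$ such that $G:=\{W^*(0)\le M\}$ has positive probability. On $G$ let $0=n_0<n_1<\dots$ be the integers $n\ge0$ with $W^*(nz)\le M$.

The shift by $n_1z$ preserves $P[\,\cdot\mid G]$, and $E[n_1\mid G]<\infty$ by Kac's lemma. By \eqref{lip}, $T^*(0,n_1z)$ is integrable under this measure. The theorems of Kingman and Birkhoff show that a.s.\ on $G$ both $T^*(0,n_kz)/k$ and $n_k/k$ have finite limits. In particular $n_{k+1}/n_k\to1$. Using \eqref{lip} between consecutive $n_k$, and then letting $M\to\infty$, we see that
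\[
\mu(z):=\lim_{n\to\infty}T^*(0,nz)/n
\]
exists a.s. By \eqref{lip}, this limit is invariant under all shifts. So it is deterministic.

Clearly $\mu(kz)=k\mu(z)$ for $k\ge1$, and $\|z\|_1\le\mu(z)\le C_1|z|$. Since $T^*(nz,nz+nz')/n\to\mu(z')$ in probability, $\mu$ is subadditive. Hence it extends to a positively homogeneous, convex, Lipschitz function on $\R^d$. The set $\mathcal B:=\{\mu\le1\}$ is compact and convex, and it contains $[-1/C_1,1/C_1]^d$.

\emph{Step 3: Uniform convergence.} Given $k\ge1$, every $y\ne0$ is within distance $n:=\lceil|y|/k\rceil$ of $nz$ for some $z\in Q(k)$. Applying \eqref{lip} and letting $k\to\infty$, we get $T^*(0,y)=\mu(y)+o(|y|)$ a.s.

Let $x\in O$. Both $T(x,0^*)$ and $T(0^*,x)$ are finite, so
\begin{equation}\label{conv}
T(x,y)=\mu(y)+o(|y|)
\end{equation}
as $y\to\infty$ in $O$. For general $y\in V$, the upper bound in \eqref{conv} follows from $T(x,y)\le T(x,y^*)+W^*(y)$.

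For the lower bound, pick by a fixed rule a frog which visits $y$ at time $T(x,y)$. Given $f$, $\eta$ and the history up to that time, this frog continues as a $\ka$-chain from $y$. Apply Lemma \ref{range} with $N=\lceil|y|^{1/2}\rceil$, and then the Borel--Cantelli lemma. It follows that a.s., for all but finitely many $y\in V$, there is $y'\in O\cap Q(y,N)$ with $T(x,y')\le T(x,y)+N$. Thus \eqref{conv} holds as $y\to\infty$ in $V$. This implies (b).

\emph{Step 4: Recurrence.} By Step 1, waking the frogs at $x\in O$ wakes all frogs in $V$. Given $f$, each site is occupied with probability $p>0$, so it also follows that $\ka$ is a.s.\ irreducible on $V$. We claim that
\[
\sum_{z\in V}P_z[X\text{ visits }x]=\infty .
\]
This is clear if $\ka$ is recurrent. Otherwise its Green function satisfies $G(z,x)=P_z[X\text{ visits }x]\,G(x,x)$ with $G(x,x)<\infty$. Since $\pi$ is bounded and $\sum_z\pi(z)G(z,x)=\sum_{n\ge0}\pi(x)=\infty$, the claim follows.

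Given $f$, the events that $z$ is occupied and its first frog visits $x$ are independent. By the second Borel--Cantelli lemma, infinitely many of them occur. This proves (a).
\end{proof}

\subsection{Examples and a counterexample}

\begin{ex}[\bf Manhattan lattice]
Orient each axis-parallel line of $\Z^d$ by an independent fair coin. Let $f(x,y)=1$ if the edge $\{x,y\}$ points from $x$ to $y$, and $f(x,y)=0$ otherwise. This environment is stationary and ergodic, with $q=1$ and $v=0$. So Theorem \ref{main} applies at every density, although a single frog is superdiffusive for $d=2,3$ \cite{LTV18}.
\end{ex}

\begin{ex}[\bf Conductances and percolation clusters]
If $f$ is symmetric, then $v=0$. Theorem \ref{main} therefore applies to stationary ergodic conductances in $[\eps,1]$ on $\Z^d$, and to simple random walk on a supercritical Bernoulli cluster. For these models, part (a) answers \cite[Problem 4]{KZ17} in the affirmative.
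\end{ex}

\begin{ex}[\bf Random eddies]
Start from constant weights $f(x,x+e)=a_e>0$ for the $2d$ unit vectors $e$. Along each oriented boundary of a unit square add a flow whose strength is an i.i.d.\ bounded nonnegative variable, and rescale so that $f\le1$. By Theorem \ref{iff}, the frog process is recurrent at every density iff $\sum_ea_ee=0$, however strong the eddies are.
\end{ex}

\begin{cex}[\bf Peano curve]
Assumption (BP) cannot be weakened to uniqueness of the infinite cluster. Consider the curve which winds between the uniform spanning tree of $\Z^2$ and its dual, with the tree on its left. Both trees have one end \cite[Chapter 10]{LP16}. So after rescaling, the curve is a bi-infinite nearest-neighbor path which visits every site of $\Z^2$ once. After an independent shift, uniform in $\{0,1\}^2$, its law is stationary, ergodic and invariant under $x\mapsto-x$.

Put $f=2/3$ along the path, $f=1/3$ against it, and $f=0$ elsewhere. Then (DF) and (EL) hold, $V=\Z^2$, and $v=0$. But the frog process is that of a biased walk on $\Z$. It is transient whenever $E[\log_+\eta(0)]<\infty$, by \cite[Theorem 2.2]{GS09}.
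\end{cex}

\section{Transience for non-zero velocity}\label{s5}

In this section $f$ is stationary with a finite range of dependence, and $v\ne0$. Constants may depend on the law of $f$, but not on that of $\eta(0)$. Put $\hat v:=v/\|v\|_2$ and
\[
\mathcal C:=\{w\in\R^d:\hat v\cdot w\ge\|w\|_2/2\}.
\]
We say that a path $X$ \emph{turns at scale $n$} if there are times $s<t$, both before its exit from $Q(X_0,n)$, such that $X_t-X_s\notin\mathcal C$ and $\|X_t-X_s\|_2\ge n/4$. The next proof uses exponential weights in the manner of Davies \cite{Dav87}.

\begin{lemma}\label{turn}
For all $n\ge1$, $\ E\big[P_0[X\text{ turns at scale }n]\big]\le C\exp(-n^c)$.
\end{lemma}

\begin{proof}
Let $n$ be large. By \eqref{P2} we may assume that $0\in V$. Put $r:=\lfloor n^{1/(8d)}\rfloor$ and $\tilde b:=b-v\pi\1_V$. By \eqref{meanb}, $\tilde b$ has mean zero. Let $\alpha>0$ be a small constant. With probability at least $1-C\exp(-n^c)$, every $z\in Q(2n)$ is $r$-regular and satisfies
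\begin{equation}\label{avg}
\Big|\sum_{w\in Q(z,r)}\tilde b(w)\Big|\le\alpha\,\#(V\cap Q(z,r)).
\end{equation}
To see this, use \eqref{P1} for regularity. By \eqref{P2}, $\1_V(w)$ may be replaced by the indicator that $w$ is joined to distance $\lceil\sqrt r\,\rceil$, and this changes the means by $o(1)$. Then apply \eqref{hoef} to both sides of \eqref{avg}. We now fix an environment with these properties.

Let $g\ge0$ be supported in $V\cap Q(n)$, and write $\|g\|^2:=\sum g^2$. If $g_z$ is the minimum of $g$ on $V\cap Q(z,r)$, then by \eqref{poin}, on this set
\[
0\le g^2-g_z^2\le Cg\,\big(r^dD(g;Q(z,4r))\big)^{1/2}.
\]
Apply \eqref{avg} to the constant $g_z^2$, sum over $z$, and divide by $\#Q(r)$. With the Cauchy--Schwarz inequality this gives
\begin{equation}\label{form}
\Big|\sum\tilde b\,g^2\Big|\le\alpha\|g\|^2+Cr^d\|g\|\,D(g;\Z^d)^{1/2}.
\end{equation}

Take $w,w'\in V\cap Q(n)$ with $w-w'\notin\mathcal C$ and $\|w-w'\|_2\ge n/4$. The vector
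\[
\theta:=n^{-1/2}\Big(\hat v-\frac{w-w'}{\|w-w'\|_2}\Big)
\]
satisfies $|\theta|\le2n^{-1/2}$, $\ \theta\cdot v\ge cn^{-1/2}$ and $\theta\cdot(w-w')\le-\sqrt n/8$. Let $H(z)$ be the $P_z$-probability of visiting $w$ before leaving $Q(n)$. Set $\vp(z):=e^{2\theta\cdot(z-w)}$ and $g:=\sqrt\vp\,H$. Expanding the exponentials shows that
\begin{align*}
-\cF_\vp(H)&\ge2\sum(\theta\cdot b)\,g^2-C|\theta|^2\|g\|^2,\\
D(g;\Z^d)&\le C\big(\cD_\vp(H)+|\theta|^2\|g\|^2\big).
\end{align*}
The product $H(H-\ka H)$ vanishes except at $w$. So \eqref{id} and \eqref{form} give
\begin{align*}
C&\ge\cD_\vp(H)-Cr^d|\theta|\,\|g\|\,\cD_\vp(H)^{1/2}+\big(\eps\,\theta\cdot v-C\alpha|\theta|-Cr^d|\theta|^2\big)\|g\|^2\\
&\ge\big(\eps\,\theta\cdot v-C\alpha|\theta|-Cr^{2d}|\theta|^2\big)\|g\|^2 ,
\end{align*}
with constants that do not depend on $\alpha$. For small $\alpha$ and large $n$, the last bracket is at least $cn^{-1/2}$. Therefore $H(w')\le Cn^{1/4}e^{-\sqrt n/8}$. The lemma follows from the strong Markov property and a union bound over $w,w'$.
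\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
A finite range of dependence implies ergodicity, so the case $v=0$ is contained in Theorem \ref{main}. Let $v\ne0$.

For $j\ge0$ call a site \emph{$j$-bad} if one of its frogs turns at scale $2^j$. By Lemma \ref{turn}, this has probability at most
\[
q_j:=CE[\eta(0)]\exp(-2^{cj}).
\]
Sites at mutual distances greater than $C_32^j$ are $j$-bad independently.

\emph{Step 1: One frog.} If a frog from $z$ visits $w$, then
\begin{equation}\label{one}
\hat v\cdot(w-z)\ge\tfrac12\|w-z\|_2-C\sum_{j\ge0}2^j\1_{\{z\text{ is $j$-bad}\}} .
\end{equation}
This is clear if $w-z\in\mathcal C$. Otherwise let $n=2^j$, $j\ge0$, be minimal such that the path up to the visit to $w$ lies in $Q(z,n)$. It suffices to show that the path turns at scale $n$.

If $\|w-z\|_2\ge n/4$, this is immediate. If not, take a site $z'$ on this part of the path with $|z'-z|>n/2$. Both $z'-z$ and $w-z'$ have Euclidean length at least $n/4$. They cannot both lie in $\mathcal C$, since then $\hat v\cdot(w-z)>n/4$.

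\emph{Step 2: Chains contain few bad sites.} This is a counting argument of the kind used for greedy lattice animals, cf.\ \cite{Mar02}. Fix $x$, and let $a_j:=a2^{-(d+2)j}$ with a small constant $a\in(0,1)$. The \emph{length} of a sequence of sites is the sum of the Euclidean norms of its increments.

For $N\ge1$ put $m:=\lceil a_jN\rceil$. Let $F(j,N)$ be the event that there are $j$-bad sites $y_1,\dots,y_m$, at mutual distances greater than $C_32^j$, such that $(x,y_1,\dots,y_m)$ has length at most $N$. The number of sequences of this length is at most
\[
2^{dm}\binom{dN+dm}{dm}\le(CN/m)^{dm}.
\]
Hence $P[F(j,N)]\le(Ca_j^{-d}q_j)^{\lceil a_jN\rceil}$. If $E[\eta(0)]$ is small enough in terms of $a$, then each base $Ca_j^{-d}q_j$ is at most $1/2$, and
\[
\sum_{j,N}P[F(j,N)]\le C\sum_ja_j^{-d-1}q_j<\infty .
\]
So a.s.\ there is $N_0$ such that no $F(j,N)$ with $N\ge N_0$ occurs.

Let $N\ge N_0$, and consider a sequence of distinct sites which starts at $x$ and has length at most $N$. Passing to a maximal $C_32^j$-separated subset of its $j$-bad sites, we see that it has at most $C2^{jd}a_jN$ such sites. We choose $a$ so small that the error terms in \eqref{one}, summed along the sequence, are at most $N/4$.

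\emph{Step 3: Conclusion.} Let $x=x_0,\dots,x_k$ be distinct and let $x_{k+1}$ be arbitrary. Suppose that for each $i\le k$ a frog from $x_i$ visits $x_{i+1}$. If this chain has length $l$, then Steps 1 and 2 with $N=\max(\lceil l\rceil,N_0)$ give
\[
\hat v\cdot(x_{k+1}-x)\ge l/4-K,\qquad K:=(N_0+1)/4 .
\]
Taking $x_{k+1}=y$ proves the cone bound. Taking $x_{k+1}=x$ shows that every woken frog which visits $x$ originates within distance $4K$ of $x$. Hence $x$ is transient.
\end{proof}

\appendix
\section{Proof of Lemma \ref{iso}}\label{app}

We use a block argument of the type familiar from isoperimetry on percolation clusters, cf.\ \cite{MR04}.

\emph{Step 1: The event $\mathcal G$.} For $k\in\Z^d$ let $B_k:=\ell k+\{0,\dots,\ell-1\}^d$. Call $k$ \emph{good} if $\ell k$ is $\ell$-regular and $B_k$ contains a seed which is joined to a site at distance $\ell$. Fix such a seed $z_k$. If $k,k'$ are good nearest neighbors, then $z_k$ and $z_{k'}$ are joined within $Q(\ell k,4\ell)$.

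By \eqref{P1} and the positive density of $V$, we have $\sigma(\ell):=\sup_kP[k\text{ is bad}]\to0$ as $\ell\to\infty$. Indices at mutual distances greater than $8$ are good independently. Call a set \emph{$*$-connected} if it is connected for the adjacency $|k-k'|=1$. There are at most $C^m$ such sets of size $m$ through a given point. Each has more than $m/(4d+2)$ bad elements with probability at most $2^m\sigma(\ell)^{cm}$. We fix the constant $\ell$ so that the product of these two bounds is at most $e^{-m}$.

Put $n:=3\ell L$. Since $R$ is large, $4n\le L^2$. Let $\mathcal G$ be the event that (i) holds and that
\begin{itemize}
\item[(G1)] in every $*$-connected subset of $Q(3R)$ with at least $L$ elements, the fraction of bad indices is at most $1/(4d+2)$;
\item[(G2)] every site of $Q(3R)$ is $n$-regular;
\item[(G3)] every site of $Q(4R)$ which is joined to distance $L$ belongs to $V$.
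\end{itemize}
By our choice of $\ell$, \eqref{P1} and \eqref{P2}, these three conditions fail with probability at most $CR^de^{-cL}$. For (i), apply \eqref{hoef} to the indicators that a site is joined to distance $L$, and use (G3). Thus $P[\mathcal G^c]\le Ce^{-cL}$.

Now assume $\mathcal G$, let $u$ be admissible, and write $D:=D(u;Q(\rho+L^2))$.

\emph{Step 2: Large contours cost energy.} Let $\Lambda$ be the cube of indices $k$ with $B_k\cap Q(\rho)\ne\emptyset$. Set $\chi(k):=1$ if $k$ is good, $z_k\in V$ and $u(z_k)>3/4$. Set $\chi(k):=0$ otherwise. Consider the endpoints of the edges of $\Lambda$ across which $\chi$ changes. We call the $*$-connected components of this set \emph{contours}. A contour is \emph{large} if it has at least $L$ elements, and \emph{small} otherwise. Let $\Gamma$ be the union of the large contours.

By (G1), at least half of the indices $k$ in a large contour are good and have no bad nearest neighbor in that contour. Such a $k$ has a good neighbor $k'$ with $\chi(k')\ne\chi(k)$. The seeds $z_k,z_{k'}$ are joined within $Q(\ell k,4\ell)$, so both lie in $V$. By admissibility, $u$ vanishes at one of them and exceeds $3/4$ at the other. Hence $D(u;Q(\ell k,4\ell))\ge c$, and
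\begin{equation}\label{big}
\#\Gamma\le CD .
\end{equation}

\emph{Step 3: Erasing small contours.} No unit square of $\Lambda$ meets two contours. So the gradient of $\chi$, restricted to the edges within the $i$-th contour, has zero circulation around each unit square. Since $\Lambda$ is a cube, it is the gradient of an integer-valued function $\chi_i$ on $\Lambda$.

For a small contour, the complement in $\Lambda$ of its bounding box is connected, because $d\ge2$. We can therefore normalize $\chi_i$ to vanish there. Put
\[
\bar\chi:=\chi-\sum_{i\text{ small}}\chi_i,\qquad H:=\{k\in\Lambda:\bar\chi(k)\ge1\}.
\]
The function $\bar\chi$ changes only across edges within $\Gamma$. The edge-isoperimetric inequality in a cube \cite{BL91} states that a cut with $e$ edges has a side with at most $Ce^{d/(d-1)}$ vertices. Together with \eqref{big} it gives
\begin{equation}\label{BL}
\min\big(\#H,\#(\Lambda\setminus H)\big)\le CD^{d/(d-1)} .
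\end{equation}

\emph{Step 4: Comparing $H$ with $u$.} For $z\in V\cap Q(\rho)$, let $k(z)$ be the index of its block and $\Delta(z)$ the oscillation of $u$ on $V\cap Q(z,n)$. By (G2) and \eqref{poin},
\[
\sum_z\Delta(z)^2\le CL^{2d}D .
\]
Call $z$ \emph{calm} if $\Delta(z)<3/4$ and $Q(k(z),2L)\cap\Gamma=\emptyset$. By the last display and \eqref{big}, at most $CL^{2d}D$ sites are not calm.

Let $z$ be calm. Choose a two-dimensional square in $\Lambda$ which has $(2L+1)^2$ elements and contains $k(z)$. By (G1) it has no bad $*$-crossing. By planar duality it is crossed by a nearest-neighbor path $\zeta$ of good indices. The seeds $z_k$, $k\in\zeta$, are joined to each other, so they lie in $V$ by (G3). They also lie in $Q(z,n)$. As $\Delta(z)<3/4$, the function $\chi$ is constant on $\zeta$.

Hence each $\chi_i$ is constant on $\zeta$. For a small contour this constant is $0$, since $\zeta$ does not fit into the bounding box. Thus $\bar\chi=\chi$ on $\zeta$. Moreover $\bar\chi$ is constant on the square, which does not meet $\Gamma$. It follows that $u(z)>0$ if $k(z)\in H$, and $u(z)\le\Delta(z)$ if $k(z)\notin H$. Therefore
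\begin{align*}
\sum_{V\cap Q(\rho)}u^2&\le\ell^d\,\#H+CL^{2d}D,\\
\#\{z\in V\cap Q(\rho):u(z)=0\}&\le\ell^d\,\#(\Lambda\setminus H)+CL^{2d}D .
\end{align*}
If both left sides are at least $M$, then $M\le C(D^{d/(d-1)}+L^{2d}D)$ by \eqref{BL}. This implies (ii).\qed

\end{document}
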